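\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Bishop-Phelps theorem for holomorphic mappings]{The Bishop-Phelps theorem for weakly uniformly continuous holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be arbitrary complex Banach spaces. We prove that the norm-attaining elements are dense in the space $A_{wu}(B_X,Y)$ of weakly uniformly continuous mappings from $B_X$ into $Y$ which are holomorphic in the interior of $B_X$. No assumption on $X$ or $Y$ is needed, and $B_X$ may be replaced by any closed bounded convex set $C$. The proof rests on a Bishop-Phelps theorem of finite rank: every operator from $X$ into $\mathbb C^n$ is a limit of operators $S$ for which $S(C)$ contains a complex extreme point of its closure.

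For the larger space $A_{wb}(B_X,Y)$ of bounded weakly continuous holomorphic mappings the geometry of $X$ matters. We show that the norm-attaining elements are dense if $X$ has the analytic Radon-Nikod\'ym property, and that they are not dense in $A_{wb}(B_{c_0})$. As an application, a complex Banach lattice has the analytic Radon-Nikod\'ym property if and only if they are dense in $A_{wb}(B_X)$ for every equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be complex Banach spaces and let $B_X$ be the closed unit ball of $X$. We write $A_b(B_X,Y)$ for the space of bounded continuous mappings from $B_X$ into $Y$ which are holomorphic in the interior of $B_X$, with the supremum norm. We shall consider its closed subspaces
\begin{align*}
A_u(B_X,Y)&=\{f\in A_b(B_X,Y): f\text{ is uniformly continuous}\},\\
A_{wb}(B_X,Y)&=\{f\in A_b(B_X,Y): f\text{ is weakly continuous}\},\\
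A_{wu}(B_X,Y)&=\{f\in A_b(B_X,Y): f\text{ is weakly uniformly continuous}\}.
\end{align*}
The word ``weakly'' always refers to the domain, and $Y$ carries its norm topology. We omit $Y$ when $Y=\mathbb C$. A mapping $f$ {\it attains its norm} if $\|f(x)\|=\|f\|$ for some $x$ in its domain. It is a {\it peak function} if there is exactly one such $x$, and a {\it strong peak function} if moreover every sequence $\{x_n\}$ with $\|f(x_n)\|\to\|f\|$ converges to $x$ in norm.

Throughout the paper, $C$ is a nonempty closed bounded convex subset of $X$ and $K$ is its weak-$*$ closure in $X^{**}$, with the weak-$*$ topology. We assume, as we may, that $C\subset B_X$. Let $A_{wu}(C,Y)$ be the closure, in the supremum norm over $C$, of the polynomials from $X$ into $Y$ which are weakly uniformly continuous on bounded sets. For $C=B_X$ this is the space defined above. Indeed, such a mapping $f$ is the uniform limit of its dilations $f(r\,\cdot)$ as $r\uparrow1$, and by Cauchy's formula its Taylor coefficients are weakly uniformly continuous on bounded sets. For polynomials and holomorphic mappings on Banach spaces we refer to \cite{D}.

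Let $\mathbb D$ be the open unit disc. A point $z$ of a convex set $L$ is a {\it complex extreme point} of $L$ if $z+\overline{\mathbb D}v\subset L$ implies $v=0$.

Bishop and Phelps \cite{BP} proved that the norm-attaining functionals are dense in $X^*$. The natural linear extensions of their theorem are false. It fails for operators (Lindenstrauss \cite{Li}) and even for compact operators (Mart\'{\i}n \cite{M}). It also fails for the modulus of a functional on a convex set which is not balanced (Lomonosov \cite{Lo}; see Luo \cite{Lu} for an example in $c_0$). It does hold for operators when the domain has the Radon-Nikod\'ym property (Bourgain \cite{Bou}).

The known holomorphic versions also depend on a hypothesis about the domain. Acosta, Alaminos, Garc\'{\i}a and Maestre \cite{AAGM} proved that the norm-attaining functions are dense in $A_u(B_X)$ if $X$ has the Radon-Nikod\'ym property, and in $A_{wu}(B_X)$ if $X$ has a strong form of the approximation property. Further results on $A_{wu}(B_X)$ and its weak-$*$ analogue, for special classes of spaces, are due to Dantas and Medina \cite{DM} and to Jung \cite{J}. Choi, Lee and Song \cite{CLS} showed that the Radon-Nikod\'ym property makes even the strong peak functions dense in $A_b(B_X,Y)$, $A_u(B_X,Y)$, $A_{wb}(B_X)$ and $A_{wu}(B_X)$. They obtained norm-attaining approximations whenever the strong peak points form a norming set. They also asked what happens under the analytic Radon-Nikod\'ym property, and noted, following \cite{GLM}, that $A_{wb}(B_X)$ has no strong peak function for $X=L_1[0,1]$. On the negative side, Carando and Mazzitelli \cite{CM} found a space $Y$ for which the norm-attaining elements are not dense in $A_u(B_{c_0},Y)$.

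A different line of research only asks that the norm be attained in the bidual; see \cite{CM} and the recent theorem of Falc\'o \cite{F}. For $A_{wu}(C,Y)$ this is automatic, since $K$ is compact. Our problem is to bring the point of attainment back to $X$.

In Section 2, we prove a Bishop-Phelps theorem of finite rank (Theorem~\ref{thm:rank}). Given an operator $T:X\to\mathbb C^n$ and a complex extreme point $\zeta$ of $\overline{T(C)}$, we find an operator $S$ close to $T$ and a point $x\in C$ such that $Sx$ is close to $\zeta$ and is a complex extreme point of $\overline{S(C)}$. This is the main new step.

In Section 3, we deduce a form of Bishop's peak point theorem \cite{B}. Every neighborhood of a complex extreme point of $K$ contains a peak set which meets $C$ (Theorem~\ref{thm:peak}). This holds even when $C$ has no complex extreme point at all.

In Section 4, we prove the main result: {\it the norm-attaining elements are dense in $A_{wu}(C,Y)$ for all $X$, $Y$ and $C$} (Theorem~\ref{thm:main}). Thus the hypotheses on $X$ in the results on $A_{wu}(B_X)$ quoted above are superfluous for norm attainment. Moreover, the counterexamples of \cite{Lo, M} disappear once holomorphic perturbations are allowed. The theorem covers the whole algebra $A_u(B_X)$ for many spaces, among them all isomorphs of subspaces of $c_0$.

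In the last section, we turn to $A_{wb}(B_X,Y)$ and to the question of Choi, Lee and Song. The analytic Radon-Nikod\'ym property implies that the norm-attaining elements are dense, and that the peak functions are dense if $X$ is separable. On the other hand, every space containing $c_0$ has an equivalent norm for which the norm-attaining functions are dense neither in $A_{wb}(B_X)$ nor in $A_b(B_X)$. For Banach lattices the two results together give a characterization of the analytic Radon-Nikod\'ym property.

\section{A Bishop-Phelps theorem of finite rank}

We regard every $f\in X^*$ and every operator $T:X\to\mathbb C^n$ as a weak-$*$ continuous mapping on $X^{**}$. Thus $T(K)=\overline{T(C)}$. The Euclidean norm of $\mathbb C^n$ is denoted by $|\cdot|$.

\begin{thm}\label{thm:rank}
Let $T:X\to\mathbb C^n$ be a bounded operator, $\zeta$ a complex extreme point of $T(K)$, and $\epsilon>0$. Then there are a bounded operator $S:X\to\mathbb C^n$ and a point $x\in C$ such that
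\[ \|S-T\|<\epsilon,\qquad |Sx-\zeta|<\epsilon,\]
and $Sx$ is a complex extreme point of $S(K)$.
\end{thm}

For $n=1$ this follows from the Bishop-Phelps theorem in the form given by Bollob\'as \cite{Bol}. For $n>1$ it is not enough to apply that theorem repeatedly inside faces of $C$. The face of $K$ determined by a functional may be much larger than the weak-$*$ closure of the corresponding face of $C$. We shall therefore keep the earlier functionals variable while choosing the next one. The following definition records what has to be carried from one step to the next.

\begin{defn}
Let $\Lambda$ be a completely metrizable space. A family $\{E(p)\}_{p\in\Lambda}$ of nonempty compact convex subsets of $K$ is {\it admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(i)] The set $\{(p,z):z\in E(p)\}$ is closed in $\Lambda\times K$.
\item[(ii)] Let $z\in E(p)$, $a\in X$ and $r>\|z-a\|$. For every neighborhood $V$ of $p$ and every weak-$*$ neighborhood $U$ of $z$, there are $q\in V$ and $x\in X\cap E(q)\cap U$ with $\|x-a\|<r$.
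\end{itemize}
\end{defn}

An individual set $E(p)$ need not meet $X$. Condition (ii) only says that its points can be approximated by points of $X$ which belong to nearby members of the family.

\begin{lem}\label{lem:base}
The family whose only member is $K$ is admissible.
\end{lem}
\begin{proof}
We have to check (ii), and we may assume that $U$ is convex and open. Fix $s$ with $\|z-a\|<s<r$. The point $z$ is in the weak-$*$ closure of $C\cap U$, and by Goldstine's theorem it is in that of $a+sB_X$. Hence $0$ is in the weak closure of the convex set $(C\cap U)-(a+sB_X)$, and so in its norm closure. This gives $x\in C\cap U$ with $\|x-a\|<r$.
\end{proof}

Given an admissible family, put
\[ h(p,f)=\max\{\RE f(z):z\in E(p)\},\qquad p\in\Lambda,\ f\in X^*.\]
By (i) and the compactness of $K$, the function $h$ is upper semicontinuous on $\Lambda\times X^*$, where $X^*$ has the norm topology. It is $1$-Lipschitz in $f$.

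\begin{prop}\label{prop:step}
Let $\{E(p)\}_{p\in\Lambda}$ be admissible, and set
\begin{gather*}
\Lambda'=\{(p,f,c)\in\Lambda\times X^*\times\mathbb C:\ c\in f(E(p)),\ \RE c=h(p,f)\},\\
E'(p,f,c)=\{z\in E(p):f(z)=c\}.
\end{gather*}
Then the family $E'$, indexed by $\Lambda'$, is admissible.
\end{prop}

Fix a complete metric $d$ which defines the topology of $\Lambda$. The proposition is obtained by iterating the next lemma. Its proof adapts the usual derivation of the Bishop-Phelps theorem from Ekeland's principle \cite{E}. Here the principle is applied to pairs consisting of a point and a parameter.

\begin{lem}\label{lem:ekeland}
Let $p\in\Lambda$, $x\in X\cap E(p)$, $f\in X^*$ and $\delta,\tau>0$. Suppose that
\begin{equation}\label{eq:hyp}
h(q,f)<\RE f(x)+\delta^2\qquad\text{whenever } d(q,p)\le2\tau.
\end{equation}
Then there are $p'\in\Lambda$, $x'\in X\cap E(p')$ and $f'\in X^*$ such that
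\[ d(p',p)\le\tau,\qquad\|x'-x\|\le\delta,\qquad\|f'-f\|\le\delta,\]
and $h(p',f')<\RE f'(x')+\delta^2/4$.
\end{lem}
\begin{proof}
By (i), the set
\[ N=\{(y,q)\in X\times\Lambda:\ y\in E(q),\ d(q,p)\le2\tau\}\]
is closed in $X\times\Lambda$. Hence it is complete for the metric
\[ D\big((y,q),(y',q')\big)=\delta\|y-y'\|+\frac{\delta^2}{\tau}\,d(q,q').\]
By \eqref{eq:hyp}, the continuous function $(y,q)\mapsto\RE f(y)$ is within $\delta^2$ of its supremum over $N$ at the point $(x,p)$. Ekeland's principle provides $(x',p')\in N$ such that $D((x',p'),(x,p))\le\delta^2$ and
\begin{equation}\label{eq:ek}
\RE f(y-x')\le\delta\|y-x'\|+\frac{\delta^2}{\tau}\,d(q,p'),\qquad(y,q)\in N.
\end{equation}
In particular, $\|x'-x\|\le\delta$ and $d(p',p)\le\tau$.

Let $z\in E(p')$ and $0<\eta<\tau$. By (ii) with $a=x'$, there are $q\in\Lambda$ and $y\in X\cap E(q)$ such that
\[ d(q,p')<\eta,\qquad|f(y-z)|<\eta,\qquad\|y-x'\|<\|z-x'\|+\eta.\]
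Then $(y,q)\in N$. Inserting this pair in \eqref{eq:ek} and letting $\eta\to0$, we obtain
\begin{equation}\label{eq:cone}
\RE f(z-x')\le\delta\|z-x'\|,\qquad z\in E(p').
\end{equation}

The expression $\RE(f-g)(z-x')$ is affine in $g\in\delta B_{X^*}$. It is affine and continuous in $z$ on the compact convex set $E(p')$. The minimax theorem \cite{Fan} and \eqref{eq:cone} give
\[ \inf_{\|g\|\le\delta}\ \max_{z\in E(p')}\RE(f-g)(z-x')
=\max_{z\in E(p')}\big(\RE f(z-x')-\delta\|z-x'\|\big)\le0.\]
So there is $g\in X^*$ with $\|g\|\le\delta$ for which the maximum on the left is less than $\delta^2/4$. Take $f'=f-g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The triples $(p,f,c)$ with $c\in f(E(p))$ form a closed set, by (i) and compactness. On this set the function $h(p,f)-\RE c$ is nonnegative and upper semicontinuous, and $\Lambda'$ is its zero set. Therefore $\Lambda'$ is a $G_\delta$ subset of $\Lambda\times X^*\times\mathbb C$, so it is completely metrizable. The sets $E'(p,f,c)$ are nonempty, compact and convex, and they clearly satisfy (i).

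To prove (ii), let $(p,f,c)\in\Lambda'$, $z\in E'(p,f,c)$, $a\in X$, $r>\|z-a\|$, and let $U$ be a weak-$*$ neighborhood of $z$. There is a weak-$*$ neighborhood $U_0$ of $z$ such that
\[ U_0+2\delta B_{X^{**}}\subset U\qquad\text{and}\qquad\|z-a\|<r-2\delta\]
for all sufficiently small $\delta>0$. Fix such a $\delta$. We use condition (ii) for $E$, together with the upper semicontinuity of $h$ and the equalities $f(z)=c$ and $h(p,f)=\RE c$. They give $p_0\in\Lambda$ and $x_0\in X\cap E(p_0)\cap U_0$ such that
\begin{gather*}
d(p_0,p)<\delta,\qquad\|x_0-a\|<r-2\delta,\\
|f(x_0)-c|<\delta^2/2,\qquad h(p_0,f)<\RE c+\delta^2/2.
\end{gather*}

Put $f_0=f$, $\delta_m=2^{-m}\delta$ and $\tau_{-1}=\delta$. Suppose that $p_m$, $x_m\in X\cap E(p_m)$ and $f_m$ have been chosen with
\[ h(p_m,f_m)<\RE f_m(x_m)+\delta_m^2,\]
as is the case for $m=0$. Choose $0<\tau_m\le\tau_{m-1}/2$ so that
\begin{equation}\label{eq:keep}
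h(q,f_m)<\RE f_m(x_m)+\delta_m^2\qquad\text{whenever }d(q,p_m)\le2\tau_m.
\end{equation}
Lemma~\ref{lem:ekeland} yields the next triple, and
\[ d(p_{m+1},p_m)\le\tau_m,\qquad\|x_{m+1}-x_m\|\le\delta_m,\qquad\|f_{m+1}-f_m\|\le\delta_m.\]

The three sequences converge, say to $q$, $x$ and $g$. By (i), $x\in X\cap E(q)$. Since $d(q,p_m)\le2\tau_m$, inequality \eqref{eq:keep} holds at $q$ for every $m$. Letting $m\to\infty$ we find $h(q,g)\le\RE g(x)$. Therefore
\[ (q,g,g(x))\in\Lambda'\qquad\text{and}\qquad x\in E'(q,g,g(x)).\]
From $\|x-x_0\|\le2\delta$ we get $x\in U$ and $\|x-a\|<r$. Finally,
\[ d(q,p)<2\delta,\qquad\|g-f\|\le2\delta,\qquad|g(x)-c|\le2\delta(1+\|f\|)+\delta^2/2.\]
Hence $(q,g,g(x))$ lies in any prescribed neighborhood of $(p,f,c)$ if $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Call $c=(c_1,\dots,c_n)$ a {\it flag point} of a compact convex set $L\subset\mathbb C^n$ if $c\in L$ and
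\[ \RE c_j=\max\{\RE\xi_j:\ \xi\in L,\ \xi_i=c_i\text{ for }i<j\},\qquad j=1,\dots,n.\]
A flag point is a complex extreme point. Indeed, if $c+\overline{\mathbb D}v\subset L$ and $v_j$ is the first nonzero coordinate of $v$, then the $j$-th equality fails.

Conversely, $\zeta$ becomes a flag point of $T(K)$ after a linear change of coordinates. Suppose that independent linear forms $\ell_1,\dots,\ell_{j-1}$ on $\mathbb C^n$ have been chosen, where $j\le n$, and let $H\ne\{0\}$ be their common kernel. Since $\zeta$ is a complex extreme point, $0$ is not an interior point, relative to $H$, of the convex set $(T(K)-\zeta)\cap H$. So there is a linear form $\ell_j$ which does not vanish on $H$ and satisfies $\RE\ell_j\le0$ on this set. The forms $\ell_1,\dots,\ell_n$ are the required coordinates. The assertion of the theorem is invariant under such a change, so we may assume that $\zeta$ is a flag point of $T(K)$.

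Start from Lemma~\ref{lem:base} and apply Proposition~\ref{prop:step} $n$ times. The resulting parameter space consists of tuples $(f_1,c_1,\dots,f_n,c_n)$ and has the topology inherited from $(X^*\times\mathbb C)^n$. Write $S=(f_1,\dots,f_n)$ and $c=(c_1,\dots,c_n)$. By construction, $(S,c)$ is a parameter exactly when $c$ is a flag point of $S(K)$, and the corresponding member of the family is $\{z\in K:Sz=c\}$.

Thus $(T,\zeta)$ is a parameter. By condition (ii) there are a parameter $(S,c)$ with $\|S-T\|<\epsilon$ and $|c-\zeta|<\epsilon$, and a point $x\in X\cap K=C$ with $Sx=c$.
\end{proof}

\begin{remark}
The same proof works for a real Banach space and an operator $T:X\to\mathbb R^n$, with extreme points in place of complex extreme points.
\end{remark}

\section{Bishop's theorem for convex sets}

Let $P(K)$ be the uniform algebra on $K$ generated by $X^*$ and the constants. It is the closure of the functions $Q\circ T$, where $T:X\to\mathbb C^n$ is a bounded operator and $Q$ is a polynomial on $\mathbb C^n$. Taking $X=\mathbb C^n$, we get the usual algebra $P(L)$ of a compact convex set $L\subset\mathbb C^n$.

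We need two known facts, and we include their short proofs. The first one is due to Arenson \cite{Ar}. It relies on the theorem of Bishop and de Leeuw (\cite{BL}; see also \cite[Chapter II]{G}). Suppose that the point mass at $z$ is the only probability measure representing evaluation at $z$ on a uniform algebra. That theorem says that for every open neighborhood $U$ of $z$ the algebra contains a function $u$ with $u(z)=1=\|u\|$ and $|u|<1$ outside $U$.

\begin{lem}\label{lem:arenson}
Let $z$ be a complex extreme point of $K$ and let $U$ be an open neighborhood of $z$ in $K$. Then there is $u\in P(K)$ such that $u(z)=1=\|u\|$ and $|u|<1$ on $K\setminus U$.
\end{lem}
\begin{proof}
Let $\mu$ be a Radon probability measure on $K$ representing evaluation at $z$ on $P(K)$. Fix $f\in X^*$ with $\|f\|\le1/2$, and define $v\in X^{**}$ by
\[ g(v)=\int_K\overline{f(y-z)}\,g(y-z)\,d\mu(y),\qquad g\in X^*.\]
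The functions $g(y-z)$ and $f(y-z)g(y-z)$ have integral zero for every $g\in X^*$. Hence, for $|\lambda|\le1$,
\[ \big(1+\RE(\lambda\overline{f(y-z)})\big)\,d\mu(y)\]
is a probability measure on $K$ with barycenter $z+\lambda v/2$. This barycenter lies in $K$, so $v=0$. Taking $g=f$ we get $\int|f(y-z)|^2\,d\mu(y)=0$. As $f$ was arbitrary, $\mu$ is the point mass at $z$.
\end{proof}

The second fact is the complex form of Bauer's maximum principle.

\begin{lem}\label{lem:bauer}
Let $\psi:K\to\mathbb R$ be continuous. Suppose that $\lambda\mapsto\psi(z+\lambda v)$ is subharmonic on $\mathbb D$ whenever $z+\overline{\mathbb D}v\subset K$. Then $\psi$ attains its maximum at a complex extreme point of $K$.
\end{lem}
\begin{proof}
Let $M$ be the compact set on which $\psi$ is maximal, and let $z$ be an extreme point of its closed convex hull. By Milman's theorem, $z\in M$. If $z+\overline{\mathbb D}v\subset K$, then $z+\mathbb Dv\subset M$ by the maximum principle, and so $v=0$.
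\end{proof}

The point $z$ in Lemma~\ref{lem:arenson} usually lies outside $X$. Theorem~\ref{thm:rank} allows us to replace it by a point of $C$.

\begin{thm}\label{thm:peak}
Let $U$ be an open subset of $K$ which contains a complex extreme point of $K$. Then there are $x\in C$ and $u\in P(K)$ such that
\[ u(x)=1=\|u\|\qquad\text{and}\qquad|u|<1\ \text{ on }K\setminus U.\]
\end{thm}
\begin{proof}
Take a high power of the function in Lemma~\ref{lem:arenson} and approximate it. We get a bounded operator $T:X\to\mathbb C^n$ and a polynomial $Q$ on $\mathbb C^n$ such that
\[ \max_K|Q\circ T|>1/2\qquad\text{and}\qquad|Q\circ T|<1/2\ \text{ on }K\setminus U.\]
By Lemma~\ref{lem:bauer}, applied to $T(K)$, there is a complex extreme point $\zeta$ of $T(K)$ with $|Q(\zeta)|>1/2$. Choose $\epsilon>0$ so that $|Q(\xi)|>1/2$ whenever $|\xi-\zeta|<2\epsilon$, and let $S$ and $x$ be given by Theorem~\ref{thm:rank}.

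We apply Lemma~\ref{lem:arenson} to the set $S(K)$ and its complex extreme point $Sx$. It gives $\Phi\in P(S(K))$ such that $\Phi(Sx)=1=\|\Phi\|$ and $|\Phi(\xi)|<1$ whenever $|\xi-\zeta|\ge\epsilon$. Put $u=\Phi\circ S\in P(K)$. If $y\in K$ and $|u(y)|=1$, then $|Sy-\zeta|<\epsilon$, so that $|Ty-\zeta|<2\epsilon$. Hence $|Q(Ty)|>1/2$, and $y\in U$.
\end{proof}

\section{Density of norm-attaining elements in $A_{wu}(C,Y)$}

We first show how a function $u$ as in Theorem~\ref{thm:peak} produces a norm-attaining perturbation. The method is that of Cascales, Guirao and Kadets \cite{CGK}, who use functions with values in a Stolz region as a substitute for Urysohn functions.

\begin{lem}\label{lem:perturb}
Let $f:C\to Y$ satisfy $\sup_C\|f\|\le1$, let $e\in Y$ be a unit vector, and let $0<\epsilon<1$. Let $U$ be an open subset of $K$ such that $\|f(y)-e\|\le\epsilon$ for $y\in U\cap C$. Suppose that $x\in C$ and $u\in P(K)$ satisfy $u(x)=1=\|u\|$ and $|u|<1$ on $K\setminus U$. Then there is $v\in P(K)$ such that the mapping
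\[ g=ve+(1-\epsilon)(1-v)f\]
satisfies $\sup_C\|g\|=\|g(x)\|=1$ and $\sup_C\|g-f\|\le4\epsilon$.
\end{lem}
\begin{proof}
Choose $0<\alpha<1$ so small that
\[ (1-\epsilon)2^\alpha\le1\qquad\text{and}\qquad2^\alpha(2\epsilon-\epsilon^2)\le2\big(\cos(\alpha\pi/2)-1+\epsilon\big).\]
For $\lambda\in\overline{\mathbb D}$, the number $w=(1-\lambda)^\alpha$ satisfies $|w|\le2^\alpha$ and $\RE w\ge|w|\cos(\alpha\pi/2)$. Consequently
\[ |1-w|^2\le1-2|w|\cos(\alpha\pi/2)+|w|^2\le\big(1-(1-\epsilon)|w|\big)^2.\]
So the function $\varphi(\lambda)=1-(1-\lambda)^\alpha$ of the disc algebra satisfies
\[ \varphi(0)=0,\qquad\varphi(1)=1,\qquad|\varphi|+(1-\epsilon)|1-\varphi|\le1.\]

Put $v=\varphi\circ u^N\in P(K)$, where $N$ is so large that $|v|\le\epsilon$ on the compact set $K\setminus U$. Then $\|g(y)\|\le1$ for all $y\in C$, and $g(x)=e$. Moreover,
\[ g-f=v(e-f)-\epsilon(1-v)f.\]
The first term has norm at most $\epsilon$ on $U\cap C$ and at most $2\epsilon$ on $C\setminus U$. The second has norm at most $2\epsilon$.
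\end{proof}

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be complex Banach spaces and let $C$ be a nonempty closed bounded convex subset of $X$. Then the mappings which attain their norm on $C$ are dense in $A_{wu}(C,Y)$. In particular, the norm-attaining elements are dense in $A_{wu}(B_X,Y)$.
\end{thm}
\begin{proof}
A polynomial from $X$ into $Y$ which is weakly uniformly continuous on bounded sets extends to a mapping from $X^{**}$ into $Y$ which is weak-$*$ continuous on bounded sets. On every complex line the extension is a pointwise limit of polynomials of bounded degree, and so it is a polynomial there. Passing to uniform limits, we see that each $f\in A_{wu}(C,Y)$ has a continuous extension $\bar f:K\to Y$ with the same norm, and that $\bar f$ is holomorphic on every complex disc contained in $K$.

Let $\|f\|=1$ and $0<\epsilon<1$. By Lemma~\ref{lem:bauer} there is a complex extreme point $z$ of $K$ such that $e=\bar f(z)$ has norm one. Apply Theorem~\ref{thm:peak} to the open set
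\[ U=\{y\in K:\|\bar f(y)-e\|<\epsilon\},\]
and then apply Lemma~\ref{lem:perturb}. The resulting mapping $g$ attains its norm at a point of $C$, and $\|g-f\|\le4\epsilon$. It belongs to $A_{wu}(C,Y)$, because this space contains the constants and is stable under multiplication by $P(K)$.
\end{proof}

Compact operators are weakly uniformly continuous on bounded sets. The next corollary should be compared with the examples in \cite{Lo, M}, which show that the approximating mappings cannot in general be chosen linear.

\begin{cor}
Every compact operator from $X$ into $Y$ is the uniform limit on $C$ of mappings in $A_{wu}(C,Y)$ which attain their norm on $C$.
\end{cor}

If every scalar polynomial on $X$ is weakly uniformly continuous on bounded sets, then $A_u(B_X)=A_{wu}(B_X)$. This condition does not depend on the choice of an equivalent norm. It holds whenever $X$ has the Dunford-Pettis property and does not contain $\ell_1$ (see \cite[Chapter 2]{D}).

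\begin{cor}\label{cor:Au}
Suppose that every scalar polynomial on $X$ is weakly uniformly continuous on bounded sets. Then the norm-attaining functions are dense in $A_u(B_X)$. In particular, this is true if $X$ is isomorphic to a closed subspace of $c_0$, or to the space of continuous functions on a scattered compact space.
\end{cor}

\begin{remark}
Weak continuity cannot be omitted from Theorem~\ref{thm:main}, by the vector-valued example in \cite{CM}. The scalar problem for $A_u(B_X)$, recorded in the same paper, is settled here only for the spaces in Corollary~\ref{cor:Au}. In the next section we shall see that the uniformity of the weak continuity cannot be omitted either.
\end{remark}

\section{Applications to the analytic Radon-Nikod\'ym property}

The space $X$ has the {\it analytic Radon-Nikod\'ym property} if every bounded holomorphic mapping from $\mathbb D$ into $X$ has radial limits almost everywhere. We use the following variational principle of Ghoussoub, Lindenstrauss and Maurey (\cite{GLM}; see also \cite{GM}). Let $X$ have this property, let $\psi$ be a bounded upper semicontinuous real function on a nonempty closed bounded set $D\subset X$, and let $\eta>0$. Then there is a Lipschitz plurisubharmonic function $\phi$ on $X$ such that $|\phi|<\eta$ on $D$ and $\psi+\phi$ {\it strongly exposes} $D$. This means that $\psi+\phi$ attains its maximum over $D$ at a point to which every maximizing sequence converges in norm.

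In this section $C=B_X$ and $K=B_{X^{**}}$.

\begin{thm}\label{thm:arnp}
Suppose that $X$ has the analytic Radon-Nikod\'ym property and that $Y$ is nontrivial.
\begin{itemize}
\item[(i)] The norm-attaining elements are dense in $A_{wb}(B_X,Y)$.
\item[(ii)] If $X$ is separable, then the peak functions are dense in $A_{wb}(B_X,Y)$ and in $A_{wu}(B_X,Y)$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Let $f\in A_{wb}(B_X,Y)$, $\|f\|=1$ and $0<\epsilon<1$. Choose $\phi$ as above, with $|\phi|<\epsilon/4$ on $B_X$, so that $\Psi=\|f(\cdot)\|+\phi$ strongly exposes $B_X$ at a point $x$. Then $\|f(x)\|\ge1-\epsilon/2$.

We claim that $x$ is a complex extreme point of $K$. Suppose that $x+\overline{\mathbb D}v\subset K$ with $v\ne0$. By the principle of local reflexivity there are $v_n\in X$ such that $\|v_n\|\ge\|v\|/2$ and $\|x+\lambda v_n\|\le1+1/n$ for $|\lambda|\le1$. Put $r_n=(1+2/n)^{-1}$. The closed disc $r_n(x+\overline{\mathbb D}v_n)$ lies in the interior of $B_X$, where $\Psi$ is plurisubharmonic. Hence there is $\lambda_n$ of modulus one with
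\[ \Psi\big(r_n(x+\lambda_nv_n)\big)\ge\Psi(r_nx)\longrightarrow\Psi(x).\]
It follows that $r_n(x+\lambda_nv_n)\to x$, so $v_n\to0$. This contradiction proves the claim.

Put $e=f(x)/\|f(x)\|$. Since $f$ is weakly continuous at $x$, there is an open neighborhood $U$ of $x$ in $K$ such that $\|f(y)-e\|\le\epsilon$ for $y\in U\cap B_X$. Lemmas~\ref{lem:arenson} and \ref{lem:perturb} give $g\in A_{wb}(B_X,Y)$ with $\|g\|=\|g(x)\|=1$ and $\|g-f\|\le4\epsilon$. If $f\in A_{wu}(B_X,Y)$, then so is $g$.

(ii) Choose a sequence $\{x_j^*\}$ in $X^*$ which separates the points of $X$. Let $u_k$ be given by Lemma~\ref{lem:arenson} for the point $x$ and its neighborhood
\[ \{y\in K:|x_j^*(y-x)|<1/k\ \text{ for }j\le k\}.\]
The function $u=\sum_{k\ge1}2^{-k}u_k\in P(K)$ satisfies $u(x)=1$ and $|u|<1$ on $B_X\setminus\{x\}$. Therefore $(1-\epsilon+\epsilon u)g$ is a peak function whose distance from $f$ is at most $6\epsilon$.
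\end{proof}

The example of $L_1[0,1]$ in \cite{CLS} shows that strong peak functions cannot be required in (ii). Next we show that some hypothesis on $X$ is needed in (i). We use Lindenstrauss's observation \cite{Li} that the points of $B_{c_0}$ can be moved freely in all but finitely many coordinates. The function is a continued fraction of the kind which occurs in Schur's algorithm \cite{S}.

\begin{thm}\label{thm:c0}
Suppose that $X$ contains an isomorphic copy of $c_0$. Then $X$ has an equivalent norm for which there is $f\in A_{wb}(B_X)$ with $\|f\|=1$ such that
\[ \|f-g\|=1+\|g\|\]
for every norm-attaining $g\in A_b(B_X)$. For $X=c_0$ the usual norm has this property.
\end{thm}
\begin{proof}
Let $\{e_n\}$ be a sequence in $X$ equivalent to the unit vector basis of $c_0$, and let $X_0$ be its closed span. By the Hahn-Banach theorem there is a bounded operator $J:X\to\ell_\infty$ which takes $e_n$ to the $n$-th unit vector. Since $J$ is an isomorphism on $X_0$, the formula
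\[ \max\big\{\|Jx\|_\infty,\ 2\|J\|\dist(x,X_0)\big\}\]
defines an equivalent norm on $X$. It is the usual norm when $X=X_0=c_0$ with its usual basis. From now on $B_X$ denotes the unit ball of this norm. Because $J(X_0)=c_0$, the operator $J$ maps $B_X$ into
\[ \Omega=\{y\in B_{\ell_\infty}:\limsup_n|y_n|\le1/2\}.\]

Let $m(w)=(2w+1)/(2+w)$. This is an automorphism of $\mathbb D$, and its iterates $m^k$ converge to $1$ uniformly on compact subsets of $\mathbb D$. For $y\in B_{\ell_\infty}$ and $w\in\overline{\mathbb D}$, define
\[ M_0(y;w)=w,\qquad M_N(y;w)=M_{N-1}\big(y;m(y_Nw)\big).\]
The compact sets $\Delta_N(y)=M_N(y;\overline{\mathbb D})$ decrease with $N$.

Consider the hyperbolic metric $|dw|/(1-|w|^2)$, which dominates the Euclidean one. In this metric $m$ is an isometry, multiplication by $y_n$ is $|y_n|$-Lipschitz, and $\frac34\overline{\mathbb D}$ has diameter $\log7$. Hence, if $k\ge1$ of the numbers $y_1,\dots,y_N$ have modulus less than $3/4$, then
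\begin{equation}\label{eq:diam}
\diam\Delta_N(y)\le(3/4)^{k-1}\log7.
\end{equation}
It follows that $\theta(y)=\lim_NM_N(y;0)$ exists for every $y\in\Omega$, and that $\theta(y)\in\Delta_N(y)$ for all $N$. If $\sigma$ denotes the backward shift, then
\begin{equation}\label{eq:rec}
\theta(y)=M_N\big(y;\theta(\sigma^Ny)\big).
\end{equation}

The hypothesis of \eqref{eq:diam} is an open condition on $y_1,\dots,y_N$, and $M_N(y;0)$ is a continuous function of these coordinates. Therefore $\theta$ is continuous on $\Omega$ for the topology of coordinatewise convergence. So $f=\theta\circ J$ is weakly continuous on $B_X$, and $\|f\|\le1$. In the interior of $B_X$ it is a bounded pointwise limit of holomorphic functions, and hence it is holomorphic by Vitali's theorem. Thus $f\in A_{wb}(B_X)$.

Suppose that $g\in A_b(B_X)$ attains its norm at $x\in B_X$, and put $y=Jx$. Let $I$ be a finite set of indices $n$ with $|y_n|<1$. The polydisc
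\[ \Big\{x+\sum_{n\in I}(t_n-y_n)e_n:\ t\in\overline{\mathbb D}^{\,I}\Big\}\]
is a compact subset of $B_X$. On it $g$ is the uniform limit of the functions $g(r\,\cdot)$ as $r\uparrow1$, so $g$ is holomorphic in $t\in\mathbb D^I$. Its modulus is maximal at the interior point $t=(y_n)_{n\in I}$. Hence $g$ is equal to $g(x)$ on the whole polydisc.

Choose $N$ so that $|y_n|\le3/4$ for $n\ge N$. Given $k>N$ and $|\lambda|=1$, define $y'\in\Omega$ by
\[ y'_n=\begin{cases}
\lambda&\text{if }n=N,\\
1&\text{if }n\le k,\ n\ne N\text{ and }|y_n|<1,\\
y_n&\text{otherwise}.
\end{cases}\]
Then $y'=Jx'$ for a point $x'$ in one of the polydiscs above, and so $g(x')=g(x)$. The numbers $y'_1,\dots,y'_{N-1}$ have modulus one and do not depend on $k$ or $\lambda$. Thus $\mu(w)=M_{N-1}(y';m(w))$ is a fixed automorphism of $\mathbb D$. By \eqref{eq:rec},
\[ f(x')=\mu\Big(\lambda\,m^{k-N}\big(\theta(\sigma^ky)\big)\Big).\]
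Again by \eqref{eq:rec}, all the numbers $\theta(\sigma^ky)$ with $k>N$ lie in the compact subset $m(\frac34\overline{\mathbb D})$ of $\mathbb D$. Therefore $f(x')\to\mu(\lambda)$ as $k\to\infty$, and
\[ \|f-g\|\ge|\mu(\lambda)-g(x)|,\qquad|\lambda|=1.\]
Since $\mu$ maps the unit circle onto itself, we conclude that $\|f-g\|\ge1+\|g\|$. Taking $g=0$ shows that $\|f\|=1$, and the opposite inequality is the triangle inequality.
\end{proof}

Bukhvalov and Danilevich \cite{BD} proved that a complex Banach lattice has the analytic Radon-Nikod\'ym property if and only if it does not contain $c_0$. Combining this with Theorems~\ref{thm:arnp} and \ref{thm:c0}, we obtain a holomorphic counterpart of Bourgain's theorem \cite{Bou}.

\begin{cor}
For a complex Banach lattice $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ has the analytic Radon-Nikod\'ym property.
\item[(ii)] For every equivalent norm on $X$ and every complex Banach space $Y$, the norm-attaining elements are dense in $A_{wb}(B_X,Y)$.
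\item[(iii)] For every equivalent norm on $X$, each element of $A_{wb}(B_X)$ is a uniform limit of norm-attaining elements of $A_b(B_X)$.
\end{itemize}
\end{cor}

\begin{remark}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for every complex Banach space, and (iii) always implies that $X$ does not contain $c_0$. We do not know whether (iii) implies (i) without the lattice assumption.
\end{remark}

\end{document}
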